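# On interpolation for infinitary logics at singular cardinals of countable cofinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be a singular strong limit cardinal of cofinality $\aleph_0$. Then some logic between $\mathbb L_{\kappa^+,\aleph_0}$ and $\mathbb L_{\kappa^+,\kappa}$ has interpolation. This solves a problem of Shelah.

## §0 Introduction

Our subject is interpolation for infinitary logics. We approach it through chains of models.

López-Escobar [LE] proved interpolation for $\mathbb L_{\aleph_1,\aleph_0}$. Malitz [Mal] showed that it fails once longer conjunctions or infinite quantifiers are admitted. However, if $\kappa$ is a strong limit of cofinality $\aleph_0$, every valid implication of $\mathbb L_{\kappa^+,\aleph_0}$ has an interpolant in $\mathbb L_{\kappa^+,\kappa}$, by Chang [Ch]. One may ask whether a single intermediate logic accounts for this.

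**0.1 Definition.** 1) A logic $\mathcal L$ has *interpolation* when: if $\varphi\in\mathcal L(\tau_0)$, $\psi\in\mathcal L(\tau_1)$ and $\varphi\models\psi$, then $\varphi\models\vartheta$ and $\vartheta\models\psi$ for some $\vartheta\in\mathcal L(\tau_0\cap\tau_1)$.

2) For $P$ unary, $B^{[P,\tau]}$ is the submodel of $B\restriction\tau$ with universe $P^B$, if there is one.

3) $\mathcal L$ has *relativized interpolation* when the following holds. For $\ell=0,1$ let $\varphi_\ell$ be a sentence such that $B^{[P_\ell,\tau]}$ exists for all $B\models\varphi_\ell$, and let $K_\ell$ be the class of isomorphic copies of these submodels. If $K_0\cap K_1=\emptyset$, then some $\vartheta\in\mathcal L(\tau)$ is true throughout $K_0$ and false throughout $K_1$. This is the one-sorted form of many-sorted interpolation.

The following is listed as an old problem in [Sh:797, Problem 1.4].

**0.2 Question.** For $\kappa$ a singular strong limit of cofinality $\aleph_0$, does some logic $\mathcal L$ with $\mathbb L_{\kappa^+,\aleph_0}\le\mathcal L\le\mathbb L_{\kappa^+,\kappa}$ have interpolation?

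In that paper Shelah constructs, for $\mu=\beth_\mu$, a logic $\mathbb L^1_\mu$ with interpolation; see also [VV] and the survey [Vä]. It does not contain $\mathbb L_{\mu^+,\aleph_0}$, and 0.2 is left open there. The closest result known to us is by Džamonja and Väänänen [DV]. They obtain a partial solution, "modulo a model class", from Karp's chain logic [Ka] and Cunningham's interpolation theorem [Cu]. In chain logic a model comes with a decomposition into an $\omega$-chain, and truth depends on the decomposition. They also single out a chain independent fragment.

In §1 we answer 0.2 positively, in ZFC and with the ordinary semantics: the chain independent sentences of $\mathbb L_{\kappa^+,\kappa}$ form the required logic. In §2 we show that it is the least solution with a natural Löwenheim–Skolem property, and that the union of these logics for $\kappa<\mu$ is $\mathbb L^1_\mu$. We also show that countable cofinality is necessary.

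Our use of chains resembles the construction of homogeneous models for cofinality logic in [Sh:750]. There a model is presented as the union of a chain of prescribed cofinality with rich levels, and isomorphisms are built between chains. The chain can be forgotten at the end, because a short sequence lies in one level and a tail of the chain has the same union. Here the chains have length $\omega$, tails absorb parameters (1.8), and an isomorphism may send a level into a later one (1.13). The compactness and amalgamation used in [Sh:750] are replaced by the well-foundedness of a tree of size $\kappa$.

Several ingredients are classical, and we prove them in the form we need. Claim 1.8 is Karp's Löwenheim–Skolem argument. Claim 1.13 is a version of Chang's theorem, proved with game sentences as in Vaught [Va] and Makkai [Mak]. The iteration in 1.14 is the usual one for separating invariant analytic sets (see [Ke, §14]). The new point is that these give interpolants which are chain independent in models of every cardinality.

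**0.3 Notation.** 1) Vocabularies are finitary, models are nonempty, and constants count as function symbols.

2) $\mathbb L_{\lambda,\theta}$ allows conjunctions of $<\lambda$ formulas and quantification over $<\theta$ variables. Each of its formulas has $<\theta$ free variables.

3) $\mathcal L_1\le\mathcal L_2$ means that each sentence of $\mathcal L_1$ is equivalent to a sentence of $\mathcal L_2$ in the same vocabulary.

## §1 On chain independent sentences

In this section we define the logic and prove interpolation for it.

**1.1 Convention.** 1) $\kappa$ is a singular strong limit cardinal of cofinality $\aleph_0$. We fix a strictly increasing sequence $\langle\kappa_n:n<\omega\rangle$ of infinite cardinals with limit $\kappa$, and put $\kappa_{-1}=0$.

2) Vocabularies have cardinality $\le\kappa$. Nothing is lost, since a sentence of $\mathbb L_{\kappa^+,\kappa}$ has at most $\kappa$ subformulas and symbols.

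3) A model is *small* when its cardinality is $\le\kappa$.

**1.2 Definition.** 1) A *chain model* is a pair $(M,\bar A)$, where $\bar A=\langle A_n:n<\omega\rangle$ is a $\subseteq$-increasing sequence of sets whose union is the universe of $M$. It is *small* when $|A_n|<\kappa$ for all $n$.

2) A set or sequence of elements of $M$ is *bounded* when it lies within one $A_n$.

3) For $\varphi\in\mathbb L_{\infty,\infty}$ and a bounded assignment $s$, the relation $(M,\bar A)\models\varphi[s]$ is defined as usual, except that quantifiers range over bounded sequences.

The constant chain $A_n=M$ gives ordinary satisfaction. Finite sequences are always bounded, and every small model carries a small chain.

**1.3 Definition.** 1) A formula $\varphi(\bar x)$ with finitely many free variables is *chain independent* when, for all chain models $(M,\bar A)$ and all $\bar a$,
$$(M,\bar A)\models\varphi[\bar a]\iff M\models\varphi[\bar a].$$

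2) $\mathbb L^{\rm ind}_\kappa(\tau)$ consists of the chain independent formulas of $\mathbb L_{\kappa^+,\kappa}(\tau)$, with ordinary satisfaction. Their subformulas need not be chain independent.

**1.4 Theorem.**

(a) $\mathbb L_{\kappa^+,\aleph_0}\subseteq\mathbb L^{\rm ind}_\kappa\subseteq\mathbb L_{\kappa^+,\kappa}$.

(b) $\mathbb L^{\rm ind}_\kappa$ is closed under renaming, negation, $\exists x$, conjunctions of $\le\kappa$ formulas in a common finite set of free variables, substitution of formulas for predicates, and relativization.

(c) If $\psi\in\mathbb L^{\rm ind}_\kappa$, $M\models\psi$, and $X\subseteq M$ has cardinality $\le\kappa$, then some small submodel of $M$ includes $X$ and satisfies $\psi$.

(d) $\mathbb L^{\rm ind}_\kappa$ has interpolation and relativized interpolation.

The proof occupies the rest of the section.

**1.5 Fact.** Clauses (a) and (b) of 1.4 hold.

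*Proof.* Atomic formulas are chain independent. Renaming, negation and conjunction preserve chain independence, and so does $\exists x$, as a single element is bounded. This gives (a) and the first four operations in (b).

For substitution, replace predicates $R$ in a chain independent $\psi$ by chain independent formulas $\varphi_R(\bar x_R,\bar z)$, with $\bar z$ finite. Given $(M,\bar A)$ and $\bar c$, let $M'$ interpret each such $R$ as $\varphi_R(M,\bar c)$. The formula $\varphi_R$ defines this same relation in $(M,\bar A)$. By induction on subformulas, the new formula holds of $\bar c$ in $(M,\bar A)$ iff $(M',\bar A)\models\psi$, that is, iff $M'\models\psi$. This does not depend on $\bar A$.

For relativization, let $M'$ be a submodel whose universe is defined by a chain independent formula. The relativized sentence holds in $(M,\bar A)$ iff $(M',\langle A_n\cap M':n<\omega\rangle)\models\psi$, that is, iff $M'\models\psi$. The assertion that the defined set is nonempty and closed under the functions is chain independent by the cases already treated. $\square_{1.5}$

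**1.6 Definition.** A *tower over $x$* is a sequence $\langle N_n:n<\omega\rangle$ such that, for some regular $\chi>2^{\kappa+|{\rm trcl}(x)|}$:

(a) $N_n\prec(\mathcal H(\chi),\in)$, $|N_n|<\kappa$ and $\kappa_n\subseteq N_n$;

(b) $N_n\cup\mathcal P(N_n)\subseteq N_{n+1}$;

(c) $x,\kappa\in N_0$.

We write $N$ for $\bigcup_nN_n$.

**1.7 Fact.** 1) There is a tower over every $x$. It can be built level by level, putting a prescribed element of $\mathcal H(\chi)$ into $N_n$ at step $n$.

2) A tail of a tower is a tower with the same union.

3) If $y\in N$ and $|y|\le\kappa$, then $y\subseteq N$.

4) If $|y|<\kappa$, then $y\in N$ iff $y\subseteq N_n$ for some $n$.

5) If $M\in N$ is a model, then $M\cap N$ is the universe of a small submodel, denoted $M^N$.

*Proof.* Part (1) holds because $\kappa$ is a strong limit, and (2) is immediate. For (3) and (4), let $y\in N$ and take a bijection $f\in N$ from $|y|$ onto $y$. If $|y|\le\kappa$, use $\kappa\subseteq N$. If $|y|<\kappa$, choose $n$ with $f\in N_n$ and $|y|\le\kappa_n$; then $y\subseteq N_n$. The other direction of (4) is 1.6(b). For (5), the vocabulary of $M$ is included in $N$ by (3). $\square_{1.7}$

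**1.8 Claim.** Let $(M,\bar A)$ be a chain model and $\psi$ a sentence of $\mathbb L_{\kappa^+,\kappa}$. Take a tower over $(M,\bar A,\psi)$ and put $B_n=A_n\cap N_n$. Then $(M^N,\bar B)$ is a small chain model, and
$$(M^N,\bar B)\models\psi\iff(M,\bar A)\models\psi.$$

*Proof.* The first assertion is clear. By 1.7(3), every subformula of $\psi$ belongs to $N$.

$(*)$ An assignment $s$ to the free variables of a subformula is $\bar B$-bounded iff it is $\bar A$-bounded and belongs to $N$.

[Why? The domain of $s$ belongs to $N$ and has size $<\kappa$, so it is included in a level of the tower. By 1.7(4), $s\in N$ iff the range of $s$ is also included in a level.]

We prove by induction on subformulas $\varphi$ that the two chain models agree on $\varphi[s]$ for all $\bar B$-bounded $s$. Only one case needs an argument. Suppose $\varphi=\exists\bar y\,\varphi'$ and $(M,\bar A)\models\varphi[s]$. Passing to a tail of the tower changes neither $M^N$ nor the $\bar B$-bounded sets, so we may assume $s,\varphi\in N_0$. The satisfaction relation of $(M,\bar A)$ for subformulas of $\psi$ is an element of $\mathcal H(\chi)$ definable from $M,\bar A,\psi$. Hence $N_0$ contains an $\bar A$-bounded assignment witnessing $\varphi[s]$. By $(*)$ it is $\bar B$-bounded, and the induction hypothesis applies. $\square_{1.8}$

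**1.9 Conclusion.** 1) A sentence $\psi\in\mathbb L_{\kappa^+,\kappa}$ is chain independent provided that any two small chain models with the same underlying model agree on $\psi$.

2) If $\psi\in\mathbb L^{\rm ind}_\kappa$, then for every tower over $(M,\psi)$ we have $M\models\psi$ iff $M^N\models\psi$.

*Proof.* 1) Given $(M,\bar A)$, apply 1.8 with one tower both to $\bar A$ and to the constant chain. The two resulting small chain models have the same underlying model $M^N$.

2) Apply 1.8 to the constant chain, and then use chain independence in $M^N$. $\square_{1.9}$

**1.10 Definition.** 1) For $|W|\le\kappa$, the *Borel* subsets of $2^W$ are generated from the sets $\{v:v(w)=1\}$ by complements and unions of $\le\kappa$ sets. A subset of $2^D$ is *analytic* when it is the projection of a Borel subset of $2^W$, for some $W\supseteq D$ of size $\le\kappa$.

2) The *basic* $\tau$-formulas are $y_1=y_2$, $R(y_1,\dots,y_r)$ and $F(y_1,\dots,y_r)=y_{r+1}$. Let $D_\tau$ be the set of their instances in the variables $x_\alpha$, $\alpha<\kappa$. Write $\tau$ as an increasing union of vocabularies $\tau[n]$ of size $\le\kappa_n$. Let $D_{\tau,n}$ consist of the members of $D_{\tau[n]}$ whose variables have indices $<\kappa_n$.

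3) An *enumeration* of a small model $M$ is a surjection $e:\kappa\to M$. Its *diagram* $d_e\in2^{D_\tau}$ records truth under $x_\alpha\mapsto e(\alpha)$. Its chain is $\bar A^e=\langle e[\kappa_n]:n<\omega\rangle$.

4) Let $K$ be a class of small $\tau$-models closed under isomorphism. Then ${\rm dg}(K)$ is the set of diagrams of all enumerations of members of $K$. We call $K$ analytic, or Borel, when ${\rm dg}(K)$ is.

5) A relation $E\subseteq\kappa\times\kappa$ *respects* $(d,d')$ *for* $\tau$ when
$$d(\varphi(x_{\alpha_1},\dots,x_{\alpha_r}))=d'(\varphi(x_{\beta_1},\dots,x_{\beta_r}))$$
for every basic $\tau$-formula $\varphi$ and all $(\alpha_1,\beta_1),\dots,(\alpha_r,\beta_r)\in E$.

**1.11 Fact.** 1) The set of all $\tau$-diagrams is Borel.

2) Two diagrams come from isomorphic models iff they are respected by a relation with domain and range $\kappa$.

3) If $\mathcal A$ is an analytic set of diagrams, then the class of small models having some diagram in $\mathcal A$ is analytic.

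4) If $K'$ is analytic, then so is the class of isomorphic copies of the models $B^{[P,\tau]}$ with $B\in K'$.

5) Every small chain model $(M,\bar A)$ has an *adapted* enumeration $e$, meaning that $\bar A$ and $\bar A^e$ have the same bounded sets.

6) For a sentence $\psi\in\mathbb L_{\kappa^+,\kappa}$, the set $\{d_e:(M,\bar A^e)\models\psi\}$ is Borel. Consequently, the underlying models of the small chain models of $\psi$ form an analytic class.

*Proof.* 1) The conditions are the equality axioms, together with totality and single-valuedness for each function symbol.

2) Such an $E$ induces the isomorphism $e(\alpha)\mapsto e'(\beta)$, for $(\alpha,\beta)\in E$. An isomorphism $f$ gives $E=\{(\alpha,\beta):f(e(\alpha))=e'(\beta)\}$.

3) By (1) and (2), since the condition in (2) is Borel in $(d,d',E)$.

4) A $\tau$-diagram $d$ comes from this class iff, for some $d'\in{\rm dg}(K')$, some $E$ with domain $\kappa$ and range $\{\beta:d'(P(x_\beta))=1\}$ respects $(d,d')$ for $\tau$.

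5) Passing to a tail, assume $A_0\ne\emptyset$. Choose $n_0<n_1<\cdots$ with $|A_m|\le\kappa_{n_m}$. Let $e$ map $\kappa_{n_0}$ onto $A_0$, and $[\kappa_{n_m},\kappa_{n_{m+1}})$ onto $A_{m+1}$.

6) Using finite quantifiers, we may assume that all atomic subformulas are basic. For a subformula $\varphi$ and a map $s$ from its free variables into some $\kappa_n$, put
$$B(\varphi,s)=\{d_e:(M,\bar A^e)\models\varphi[e\circ s]\}.$$
These sets are Borel by induction on $\varphi$. Indeed, an existential quantifier over $\theta<\kappa$ variables becomes a union of at most $\sum_n\kappa_n^{\theta}\le\kappa$ sets. The last assertion follows by (3) and (5). $\square_{1.11}$

**1.12 Claim.** Let $\mathcal A\subseteq2^{D_\tau}$ be analytic. There are a tree $T$ with levels $T_n$, $n<\omega$, and functions $d_t:D_{\tau,n}\to2$ for $t\in T_n$, such that:

(a) $|T_n|<\kappa$, and $t<t'$ implies $d_t\subseteq d_{t'}$;

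(b) $\mathcal A$ is the set of all $\bigcup_nd_{t_n}$, where $\langle t_n:n<\omega\rangle$ is a branch of $T$.

*Proof.* A *clause* is a disjunction of $\le\kappa$ propositional letters and negated letters.

$(*)$ There are a set $W\supseteq D_\tau$ of letters and a set $\Gamma$ of clauses, both of size $\le\kappa$, such that $\mathcal A$ is the projection of $\{v\in2^W:v\models\Gamma\}$.

[Why? Let $\mathcal A$ be the projection of the Borel set $B$. There is a sequence $\langle B_i:i\le i_*\rangle$, with $i_*<\kappa^+$ and $B_{i_*}=B$, in which each term is a generator, the complement of an earlier term, or a union of earlier terms. Add a letter $w_i$ for each $i$. According to the case, require $w_i\leftrightarrow w$, or $w_i\leftrightarrow\neg w_j$, or $w_i\leftrightarrow\bigvee_{j\in J}w_j$. Each requirement is a set of $\le\kappa$ clauses. Every valuation $v$ of the old letters has a unique extension meeting the requirements, and it makes $w_i$ true iff $v\in B_i$. Finally add the clause $w_{i_*}$.]

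Write $W$ and $\Gamma$ as increasing unions of sets $W_n$ and $\Gamma_n$ of size $\le\kappa_n$, with $D_{\tau,n}\subseteq W_n$. Let $T_n$ consist of the triples $t=(n,v,h)$ such that $v:W_n\to2$, $h:\Gamma_n\to\omega$, and:

> if $c\in\Gamma_n$ and $h(c)\le n$, then $v$ makes true a disjunct of $c$ whose letter is in $W_{h(c)}$.

Order the triples by level and by extension of $v$ and $h$, and put $d_t=v\restriction D_{\tau,n}$. As $|T_n|\le2^{\kappa_n}$, clause (a) holds.

Along a branch, every clause $c$ receives a deadline $h(c)$ and is eventually satisfied. Conversely, given $v\models\Gamma$, let $h(c)$ be the least $n$ such that $c$ has a true disjunct with letter in $W_n$. The restrictions of $v$ and $h$ form a branch. This proves (b). $\square_{1.12}$

**1.13 Claim.** Let $K^0,K^1$ be disjoint analytic classes of small $\tau$-models. There is a sentence $\vartheta\in\mathbb L_{\kappa^+,\kappa}(\tau)$ such that, for every small chain model $(M,\bar A)$:

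(a) if $M\in K^0$, then $(M,\bar A)\models\vartheta$;

(b) if $M\in K^1$, then $(M,\bar A)\models\neg\vartheta$.

*Proof.* Let $T^\ell$ be a tree for ${\rm dg}(K^\ell)$ as in 1.12. Let $S$ be the tree of all finite sequences
$$\langle(t^0_n,t^1_n,k^0_n,k^1_n,E_n):n<m\rangle$$
such that:

(i) $t^\ell_n\in T^\ell_n$ increases with $n$, $k^\ell_n<\omega$, and $E_n\subseteq\kappa_n\times\kappa_n$ is $\subseteq$-increasing with $n$;

(ii) $E_n$ respects $(d_{t^0_n},d_{t^1_n})$ for $\tau[n]$;

(iii) for $i\le n<m$: if $k^0_i\le n$ then $\kappa_i\subseteq{\rm Dom}(E_n)$, and if $k^1_i\le n$ then $\kappa_i\subseteq{\rm Rang}(E_n)$.

$(*)_1$ $S$ has size $\le\kappa$ and has no infinite branch.

[Why? Each level has size $<\kappa$. An infinite branch would give $d^\ell=\bigcup_nd_{t^\ell_n}\in{\rm dg}(K^\ell)$ and $E=\bigcup_nE_n$. By (ii), $E$ respects $(d^0,d^1)$ for $\tau$. By (iii), its domain and range are $\kappa$. So by 1.11(2) a member of $K^0$ would be isomorphic to a member of $K^1$.]

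Let ${\rm rk}$ be the rank function of $S$, which decreases under proper extension. Put $\gamma_*={\rm rk}(\langle\rangle)+1$, so $\gamma_*<\kappa^+$.

We use the variables $\bar x_n=\langle x_\alpha:\kappa_{n-1}\le\alpha<\kappa_n\rangle$ and $\bar y_n=\langle y_{n,\beta}:\beta<\kappa_n\rangle$. A *position* of length $n$ is a sequence $p=\langle(t_i,k_i):i<n\rangle$ with $t_i\in T^0_i$ increasing and $k_i<\omega$. For a position $p$ of length $n+1$, let $\rho_p$ be the conjunction of:

- each member of $D_{\tau,n}$ or its negation, as prescribed by $d_{t_n}$;
- the formulas $\bigvee_{\alpha<\kappa_n}y_{i,\beta}=x_\alpha$, for all $i\le n$ with $k_i\le n$ and all $\beta<\kappa_i$.

By recursion on $\gamma\le\gamma_*$ define, for each $n$ and each position $p$ of length $n$,
$$\vartheta_{\gamma,p}\;=\;\bigwedge_{\delta<\gamma}\ \forall\bar y_n\ \bigvee_{q}\ \exists\bar x_n\,(\rho_q\wedge\vartheta_{\delta,q}),$$
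where $q$ ranges over the positions of length $n+1$ extending $p$. The free variables are among $\bar x_i,\bar y_i$ for $i<n$. All conjunctions and disjunctions have size $\le\kappa$, and all quantifier blocks have size $<\kappa$. Hence $\vartheta:=\vartheta_{\gamma_*,\langle\rangle}$ is a sentence of $\mathbb L_{\kappa^+,\kappa}(\tau)$.

$(*)_2$ Clause (a) holds.

[Why? Take an adapted enumeration $e$, and a branch $\langle t_n:n<\omega\rangle$ of $T^0$ giving $d_e$. Interpret $x_\alpha$ as $e(\alpha)$. We show by induction on $\gamma$ that $\vartheta_{\gamma,p}$ holds in $(M,\bar A)$ whenever $p=\langle(t_i,k_i):i<n\rangle$ and each $\bar y_i$, $i<n$, is interpreted inside $e[\kappa_{k_i}]$.

Given $\delta<\gamma$ and a bounded value for $\bar y_n$, choose $k_n$ such that this value lies in $e[\kappa_{k_n}]$. Put $q=p^\frown\langle(t_n,k_n)\rangle$. The value of $\bar x_n$ is bounded, $\rho_q$ holds, and $\vartheta_{\delta,q}$ holds by the induction hypothesis.]

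$(*)_3$ Clause (b) holds.

[Why? Suppose $M\in K^1$ and $(M,\bar A)\models\vartheta$. Take an adapted enumeration $e$, and a branch $\langle t^1_n:n<\omega\rangle$ of $T^1$ giving $d_e$. Interpret $\bar y_n$ as $e\restriction\kappa_n$, which is bounded.

By induction on $n$ we choose $r_n\in S$ and a position $p_n$, both of length $n$, a bounded $f_n:\kappa_{n-1}\to M$, and an ordinal $\gamma_n>{\rm rk}(r_n)$. We require that $\vartheta_{\gamma_n,p_n}$ hold under $x_\alpha\mapsto f_n(\alpha)$. For $n=0$ take empty sequences and $\gamma_0=\gamma_*$.

At step $n$, let $\gamma_{n+1}={\rm rk}(r_n)$ and use the conjunct $\delta=\gamma_{n+1}$ of $\vartheta_{\gamma_n,p_n}$. It gives a position
$$p_{n+1}=p_n{}^\frown\langle(t^0_n,k^1_n)\rangle$$
and a bounded $f_{n+1}:\kappa_n\to M$ extending $f_n$, under which $\rho_{p_{n+1}}\wedge\vartheta_{\gamma_{n+1},p_{n+1}}$ holds. Since $e$ is adapted, we can choose $k^0_n$ with ${\rm Rang}(f_{n+1})\subseteq e[\kappa_{k^0_n}]$. Put
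$$E_n=\{(\alpha,\beta)\in\kappa_n\times\kappa_n:f_{n+1}(\alpha)=e(\beta)\},$$
and let $r_{n+1}$ be $r_n$ followed by $(t^0_n,t^1_n,k^0_n,k^1_n,E_n)$.

Condition (i) is clear. Condition (ii) holds because $d_{t^0_n}$ is true of $f_{n+1}$ and $d_{t^1_n}$ is true of $e$. The first half of (iii) follows from the choice of the $k^0_i$, and the second half from $\rho_{p_{n+1}}$. So $r_{n+1}\in S$ and ${\rm rk}(r_{n+1})<\gamma_{n+1}$.

The $r_n$ form an infinite branch of $S$, contradicting $(*)_1$.] $\square_{1.13}$

Outside $K^0\cup K^1$, the truth of this $\vartheta$ may depend on the chain. We now remove that dependence.

**1.14 Claim.** If $K^0,K^1$ are disjoint analytic classes of small $\tau$-models, then some $\vartheta\in\mathbb L^{\rm ind}_\kappa(\tau)$ is true throughout $K^0$ and false throughout $K^1$.

*Proof.* We choose analytic classes $J_n$ disjoint from $K^1$, starting with $J_0=K^0$. Given $J_n$, apply 1.13 to $(J_n,K^1)$ to get $\vartheta_n$, and let
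$$J_{n+1}=\{M:(M,\bar A)\models\vartheta_n\text{ for some small chain }\bar A\}.$$
This class is analytic by 1.11(6), and disjoint from $K^1$ by 1.13(b). Let $\vartheta=\bigvee_n\vartheta_n$ and $J=\bigcup_nJ_n$.

$(*)$ A small chain model $(M,\bar A)$ satisfies $\vartheta$ iff $M\in J$.

[Why? If it satisfies $\vartheta_n$, then $M\in J_{n+1}$. If $M\in J_n$, then it satisfies $\vartheta_n$ by 1.13(a).]

By $(*)$ and 1.9(1), $\vartheta$ is chain independent. Its small models are therefore exactly the members of $J$. Finally, $K^0\subseteq J$ and $J\cap K^1=\emptyset$. $\square_{1.14}$

**Proof of Theorem 1.4.** Clauses (a) and (b) are 1.5. For (c), take a tower over $(M,\psi,X)$ and use 1.7(3) and 1.9(2).

For (d), let $\varphi_\ell,P_\ell,\tau,K_\ell$ be as in 0.1(3), with $K_0\cap K_1=\emptyset$. Let $K^\ell\subseteq K_\ell$ consist of the isomorphic copies of $B^{[P_\ell,\tau]}$ for small $B\models\varphi_\ell$.

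$(*)_1$ $K^0$ and $K^1$ are disjoint analytic classes.

[Why? As $\varphi_\ell$ is chain independent, its small models form an analytic class by 1.11(6). Apply 1.11(4).]

Let $\vartheta$ be given by 1.14.

$(*)_2$ $\vartheta$ is true throughout $K_0$ and false throughout $K_1$.

[Why? Write $\vartheta^{P}$ for the relativization of $\vartheta$ to $P$. The sentences $\varphi_0\wedge\neg\vartheta^{P_0}$ and $\varphi_1\wedge\vartheta^{P_1}$ belong to the logic by (b), and have no small models. By (c) they have no models.]

This proves relativized interpolation. Now suppose $\varphi\models\psi$ as in 0.1(1), and let $\tau=\tau_0\cap\tau_1$. No model of $\varphi$ has its $\tau$-reduct isomorphic to that of a model of $\neg\psi$, since the two would combine into a model of $\varphi\wedge\neg\psi$. Apply the relativized form to $\varphi\wedge\forall xP(x)$ and $\neg\psi\wedge\forall xP(x)$, with $P$ new. $\square_{1.4}$

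## §2 On the strength of the logic

We describe what $\mathbb L^{\rm ind}_\kappa$ can express and compare it with other logics. The first claim is the analogue at $\kappa$ of López-Escobar's theorem on invariant Borel sets.

**2.1 Claim.** 1) For a class $K$ of small $\tau$-models closed under isomorphism, the following are equivalent:

(a) $K$ is the class of small models of a sentence of $\mathbb L^{\rm ind}_\kappa$;

(b) $K$ is Borel;

(c) $K$ and its complement among the small models are analytic.

The sentence in (a) is unique up to equivalence.

2) Small models satisfying the same sentences of $\mathbb L^{\rm ind}_\kappa$ are isomorphic.

*Proof.* 1) Use 1.11(6) for (a)$\Rightarrow$(b), 1.11(1) for (b)$\Rightarrow$(c), and 1.14 for (c)$\Rightarrow$(a). Uniqueness follows from 1.4(c).

2) Singletons are Borel, so isomorphism classes are analytic by 1.11(3). Apply 1.14. $\square_{2.1}$

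*Remark.* Adding constants, we see that in a small model two sequences of length $\le\kappa$ with the same $\mathbb L^{\rm ind}_\kappa$-type are conjugate under an automorphism. So every satisfiable theory of size $\le\kappa$ has a strongly homogeneous model, parallel to the result of [Sh:750].

**2.2 Claim.** Suppose $\psi\in\mathbb L^{\rm ind}_\kappa$, and $(P^M,<^M)$ is a nonempty well order in every model $M$ of $\psi$. Then the order types are bounded by some $\gamma<\kappa^+$.

*Proof.* The orders arising from small models form an analytic class $K$, by 1.11(4),(6). Let $T$ be a tree for ${\rm dg}(K)$, with $\tau[n]=\{<\}$ for all $n$. On the pairs $(t,\alpha)$ with $t\in T_n$, $\alpha<\kappa_n$ and $n<\omega$, define
$$(t',\alpha')\prec(t,\alpha)\iff t<t'\text{ and }d_{t'}(x_{\alpha'}<x_\alpha)=1.$$
An infinite $\prec$-descending sequence would give a member of $K$ which is not well ordered. So $\prec$ is well founded, and its ranks lie below some $\gamma<\kappa^+$.

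Take a member of $K$, an enumeration $e$, and a branch $\langle t_n:n<\omega\rangle$ giving $d_e$. By induction on $\xi$, if $e(\alpha)$ is the $\xi$-th element and $\alpha<\kappa_n$, then $(t_n,\alpha)$ has rank $\ge\xi$. Hence all members of $K$ have order type $\le\gamma$.

If some model of $\psi$ had a longer order, we could apply 1.4(c) with $X$ the set of its first $\gamma+1$ elements, and get a contradiction. $\square_{2.2}$

**2.3 Claim.** Let $C$ be a class of infinite regular cardinals. The class of linear orders with cofinality in $C$ is definable in $\mathbb L^{\rm ind}_\kappa$ iff $C$ contains all or none of the cardinals in
$$\{\aleph_0\}\cup\{\lambda:\lambda={\rm cf}(\lambda)>\kappa\}.$$

*Proof.* For regular $\theta$ with $\aleph_0<\theta<\kappa$, consider the sentence "$<$ is a linear order with a strictly increasing cofinal sequence of length $\theta$". It is chain independent, because such a sequence has $\theta$ many terms in one level of any chain. Disjunction and negation now give "if".

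For "only if", let $\psi$ define the class and let $\lambda>\kappa$ be regular. Take a tower over $((\lambda,<),\psi)$. Each $\sup(\lambda\cap N_n)+1$ belongs to $\lambda\cap N_{n+1}$, so $\lambda\cap N$ has cofinality $\aleph_0$. By 1.9(2), $\lambda\in C$ iff $\aleph_0\in C$. $\square_{2.3}$

Thus both inclusions in 1.4(a) are strict in expressive power. Well order is definable in $\mathbb L_{\kappa^+,\kappa}$. Cofinality $\aleph_1$ is not definable in $\mathbb L_{\infty,\aleph_0}$, in which all dense orders without endpoints are equivalent.

The next property is modelled on Kueker's countable approximations [Ku].

**2.4 Definition.** A logic has the *game Löwenheim–Skolem property at $\kappa$* when, for every sentence $\psi$ and model $M$, player II has a winning strategy in the following game. The players alternately choose subsets $X_0\subseteq X_1\subseteq\cdots$ of $M$ of size $\le\kappa$. Player II wins when $\bigcup_nX_n$ is the universe of a submodel which agrees with $M$ on $\psi$.

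**2.5 Claim.** $\mathbb L^{\rm ind}_\kappa$ is the least logic above $\mathbb L_{\kappa^+,\aleph_0}$ which has interpolation and the game Löwenheim–Skolem property at $\kappa$.

*Proof.* For $\psi\in\mathbb L^{\rm ind}_\kappa$, player II builds a tower over $(M,\psi)$ with $X_{2n}\in N_n$, and plays $X_{2n}\cup(M\cap N_n)$. The union of the play is $M\cap N$ by 1.7(3), so she wins by 1.9(2).

Let $\mathcal L$ be another such logic, and let $K$ be the class of small models of $\psi\in\mathbb L^{\rm ind}_\kappa(\tau)$. Take disjoint $\kappa$-sequences $\bar c,\bar c'$ of new constants. Let $\varphi$ say that $\bar c$ enumerates the universe with diagram in ${\rm dg}(K)$. Let $\varphi'$ say that $\bar c'$ enumerates the universe with diagram outside ${\rm dg}(K)$. By 2.1, both are expressible in $\mathbb L_{\kappa^+,\aleph_0}$, and $\varphi\models\neg\varphi'$. An interpolant $\psi'\in\mathcal L(\tau)$ agrees with $\psi$ on small models.

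Given any $M$, take winning strategies for $\psi$ and for $\psi'$. Starting from $\emptyset$, feed each answer of one strategy to the other as a move of player I. The two plays have the same union, a small submodel. It agrees with $M$ on both sentences, so $M\models\psi\leftrightarrow\psi'$. $\square_{2.5}$

We use the definition of Shelah's logic in the following form; see [Sh:797, §2] and [VV]. From here on $\kappa$ is allowed to vary.

**2.6 Definition.** 1) The game $G_{\theta,\beta}(M_0,M_1)$ is played as follows. At move $n$, player I chooses an ordinal $\beta_n$ below $\beta$ and below his earlier ordinals, and a set of $\le\theta$ elements of one of the models. Player II gives each newly chosen element a *deadline*, a natural number $>n$. She then extends her partial isomorphism from $M_0$ to $M_1$ so that it matches all elements with deadline $\le n$. The first player unable to move loses.

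2) Let $\mu=\beth_\mu$ and $|\tau|<\mu$. A class of $\tau$-models is *definable in* $\mathbb L^1_\mu$ when, for some infinite $\theta$ with $|\tau|\le\theta<\mu$ and some $\beta<\theta^+$, it never separates two models on which II wins $G_{\theta,\beta}$.

For ${\rm cf}(\mu)=\aleph_0$, comparisons between $\mathbb L^1_\mu$ and chain logic appear in [DV].

**2.7 Claim.** Let $\mu=\beth_\mu$. A class is definable in $\mathbb L^1_\mu$ iff it is defined by a chain independent sentence of $\mathbb L_{\sigma^+,\sigma^+}$ for some $\sigma<\mu$. Hence $\mathbb L^1_\mu$ is equivalent to
$$\bigcup\{\mathbb L^{\rm ind}_\kappa:\kappa<\mu\text{ is a singular strong limit of cofinality }\aleph_0\},$$
and if ${\rm cf}(\mu)=\aleph_0$ then $\mathbb L^1_\mu\le\mathbb L^{\rm ind}_\mu$.

*Proof.* Suppose $\theta,\beta$ witness that $K$ is definable in $\mathbb L^1_\mu$. In a chain model, define the *$\gamma$-type* of a bounded sequence $\bar a$ of length $\theta\cdot m$, $m<\omega$, by recursion on $\gamma<\theta^+$. It consists of the quantifier free type of $\bar a$ and, for each $\delta<\gamma$, the set of $\delta$-types of $\bar a^\frown\bar b$ for bounded $\bar b$ of length $\theta$. By induction there are at most $\sigma=\beth_{\gamma+1}(\theta)<\mu$ such types, and each is described in all chain models by a formula of $\mathbb L_{\sigma^+,\sigma^+}$.

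$(*)$ If the empty sequence has the same $(\omega\cdot\beta)$-type in $(M_0,\bar A^0)$ and $(M_1,\bar A^1)$, then II wins $G_{\theta,\beta}(M_0,M_1)$.

[Why? To an element of $M_\ell$ chosen at move $n$, she gives a deadline $m>n$ such that the element lies in $A^\ell_m$. At each move, the elements due on either side then form a bounded set of size $\le\theta$. She matches these two sets by two back-and-forth steps, keeping the $(\omega\cdot\beta_n)$-types of the matched sequences equal after move $n$.]

Let $\psi$ be the disjunction of the descriptions of the $(\omega\cdot\beta)$-types of the empty sequence in chain models whose underlying model is in $K$. By $(*)$, any chain model $(M,\bar A)$ satisfies $\psi$ iff $M\in K$. So $\psi$ is chain independent and defines $K$.

Conversely, let $\psi\in\mathbb L_{\sigma^+,\sigma^+}(\tau)$ be chain independent, with $|\tau|\le\sigma<\mu$. Put $\kappa=\beth_\omega(\sigma)<\mu$, so $\psi\in\mathbb L^{\rm ind}_\kappa$. Let $\psi^*$ say:

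- $U_0$ and $U_1$ are disjoint and carry $\tau$-models of $\psi$ and $\neg\psi$ respectively, using two copies of $\tau$;
- $U_\ell=\bigcup_nX_{2n+\ell}$, and $(P,<)$ is a nonempty linear order;
- for each $n$ and all $p_0>\cdots>p_n$ in $P$, the deadline predicates $H_{i,k}(p_0,\dots,p_i,-)$, $k<\omega$, and the maps $G_i(p_0,\dots,p_i,-,-)$ describe legal answers of II to the moves $(p_i,X_i)$, $i\le n$. No bound is put on the size of $X_i$.

The last two items are expressible in $\mathbb L_{\kappa^+,\aleph_0}$, so $\psi^*\in\mathbb L^{\rm ind}_\kappa$. In a model of $\psi^*$, an infinite descending sequence in $P$ would yield an isomorphism between the two $\tau$-models. So $P$ is always well ordered, and 2.2 bounds its order type by some $\gamma<\kappa^+$.

Let $\beta=\gamma+1$. Suppose II has a winning strategy in $G_{\kappa,\beta}(M_0,M_1)$, where $M_0\models\psi$ and $M_1\models\neg\psi$. Take a tower over these models, $\psi$, $\beta$ and the strategy. Put $X_{2n+\ell}=M_\ell\cap N_n$. These sets and all ordinals below $\beta$ belong to $N$, hence so do the strategy's answers to them. Those answers therefore restrict to legal answers between $M_0^N$ and $M_1^N$. By 1.9(2), we obtain a model of $\psi^*$ in which $P$ has order type $\beta$, a contradiction. Since the game is symmetric, $\kappa$ and $\beta$ witness that $\psi$ defines a class of $\mathbb L^1_\mu$.

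The remaining assertions follow from $\mathbb L_{\sigma^+,\sigma^+}\subseteq\mathbb L_{\kappa^+,\kappa}\subseteq\mathbb L_{\kappa^+,\kappa^+}$ for $\sigma<\kappa$. $\square_{2.7}$

**2.8 Conclusion.** Let $\kappa$ be uncountable, and assume that $\kappa$ is a strong limit or that GCH holds. Then some logic between $\mathbb L_{\kappa^+,\aleph_0}$ and $\mathbb L_{\kappa^+,\kappa}$ has interpolation iff ${\rm cf}(\kappa)=\aleph_0$.

*Proof.* If ${\rm cf}(\kappa)=\aleph_0$, then $\kappa$ is a strong limit under either assumption, and 1.4 applies.

Otherwise $\kappa$ is regular, or is singular with $\kappa^{\aleph_0}=\kappa$. In both cases there are nonisomorphic $\mathbb L_{\infty,\kappa}$-equivalent models $M_0,M_1$ of cardinality $\kappa$, in a vocabulary of size $\le\kappa$. This is due to Morley for regular $\kappa$ (see [NS]) and to Shelah [Sh:188] for singular $\kappa$.

Using disjoint sets of $\kappa$ new constants, let $\varphi_\ell\in\mathbb L_{\kappa^+,\aleph_0}$ assert the diagram of $M_\ell$ and that every element is named. Then $\varphi_0\models\neg\varphi_1$. An interpolant would distinguish $M_0$ from $M_1$, so it cannot be expressed in $\mathbb L_{\kappa^+,\kappa}$. $\square_{2.8}$
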